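\documentclass{amsart}
\usepackage[letterpaper, margin=1.3in]{geometry}
\usepackage{amssymb, mathtools}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\hx}{\hat{x}}
\newcommand{\hp}{\hat{p}}
\newcommand{\hO}{\widehat{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\inner}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
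\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Airy Asymptotics and the CY4/CY3 Correspondence]{Airy Asymptotics of Quantum Curves and the Equivariant CY4/CY3 Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the partition function of the ideal Fermi gas defined by a positive quantum curve, or by a product of two such curves, is an Airy function of the number of particles up to an exponentially small relative error. The result holds for all Newton polygons and all $\hbar>0$, and confirms predictions of Mari\~no-Putrov and Grassi-Hatsuda-Mari\~no. For massless curves at $\hbar=2\pi$, we identify the two Airy coefficients with equivariant characteristic numbers of a toric Calabi-Yau 4-orbifold. We also prove the equivariant CY4/CY3 correspondence conjectured by Hristov-Kubo-Pang, for every two-layer toric diagram, and show that the constant in their conjecture is one eighth of a mixed area.
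\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sect:Intro}

The \emph{Airy conjecture} concerns the sphere partition function $Z(N)$ of $N$ M2-branes at the tip of a Calabi-Yau 4-fold cone. It asserts that, up to a constant factor and exponentially small corrections,
$$
    Z(N) \simeq \Ai\left(C^{-1/3}(N-B)\right)
$$
for two constants $C$ and $B$. The formula was discovered for the ABJM theory by Fuji-Hirano-Moriyama \cite{FHM11}. Mari\~no-Putrov \cite{MP12} explained it, and predicted it for many other theories, by writing $Z(N)$ as the partition function of an ideal Fermi gas; see also \cite{Nosaka16, BHR23}. The inverse of the density operator of the gas is a \emph{quantum curve}, that is, a sum of exponentials of position and momentum, or a product of such sums. For quantized mirror curves of toric Calabi-Yau 3-folds, the same formula is the perturbative part of the conjecture of Grassi-Hatsuda-Mari\~no \cite{GHM16}.

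The Fermi gas derivation uses a formal expansion in $\hbar$, whereas the values of interest, such as $\hbar=2\pi$, are not small. On the rigorous side, Kashaev-Mari\~no \cite{KM16} showed that the density operators of many mirror curves are of trace class. Laptev-Schimmer-Takhtajan \cite{LST16} proved the leading-order Weyl law for two families of mirror curves, which determines $C$ for them. We know of no earlier proof of the Airy formula, or of the value of $B$, for a general Newton polygon.

There is also a geometric side to the problem. Cassia and Hristov proposed that $C$ and $B$ are equivariant characteristic numbers of the 4-fold; the proposal is reviewed in \cite[Section 2]{HKP26}. Hristov-Kubo-Pang \cite{HKP26} tested it on several toric 4-folds whose toric diagrams have two layers. They then conjectured that such a 4-fold has the same $C$, and up to an additive constant the same $B$, as the product of $\bC$ with the toric Calabi-Yau 3-fold defined by the Minkowski sum of the layers. They checked this \emph{equivariant CY4/CY3 correspondence} in four examples.

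In this paper, we prove three results. The first is the Airy formula for a product of two arbitrary positive quantum curves, at any fixed $\hbar$. The second is the conjecture of Hristov-Kubo-Pang, with an explicit value for the constant. The third is the equality of the spectral and geometric coefficients for every two-layer diagram. We describe them in turn.

\subsection{Airy asymptotics for quantum curves}
Fix $\hbar>0$, and let $\hx=x$ and $\hp=-\ii\hbar\partial_x$ act on $L^2(\bR)$. For $i=0,1$, consider a finite exponential sum on $\bR^2$ and its quantization,
$$
    O_i(z)=\sum_{m\in I_i}t_m e^{\inner{m,z}}, \qquad \hO_i=\sum_{m\in I_i}t_m e^{m'\hx+m''\hp},
$$
where $t_m>0$ and $m=(m',m'')\in\bR^2$. Let $P_i$ be the convex hull of $I_i$, which may be a point or a segment. We assume that $0$ lies in $P_0$, in $P_1$, and in the interior of $P:=P_0+P_1$. The density operator and the partition functions are given by
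$$
    \rho:=\hO_0^{-1/2}\hO_1^{-1}\hO_0^{-1/2}, \qquad \det(1+\lambda\rho)=\sum_{N\ge0}Z(N)\lambda^N.
$$
A single quantum curve is the case $O_1=1$. We write $|\cdot|$ for area, $P^\circ$ for the polar polygon of $P$, and
$$
    \sM:=|P|-|P_0|-|P_1|
$$
for the mixed area.

\begin{theorem}[See Theorem \ref{thm:Airy}]\label{thm:IntroAiry}
The operator $\rho$ is of trace class. There are constants $A\in\bR$ and $\delta>0$ such that, as $N\to\infty$,
$$
    Z(N)=e^{A-\mu_0N}\,C^{-1/3}\,\Ai\left(C^{-1/3}(N-B)\right)\left(1+O(e^{-\delta\sqrt N})\right),
$$
where
$$
    C=\frac{|P^\circ|}{2\pi\hbar}, \qquad B=\frac{b_0}{2\pi\hbar}+\frac{\hbar}{48\pi}\left(\sM-2|P_0|-2|P_1|\right).
$$
Here $\mu_0$ and $b_0$ are explicit, independent of $\hbar$, and determined by the terms of $O_0O_1$ on the boundary of $P$. If the coefficients at the vertices of $P$ equal $1$, then $\mu_0=0$.
\end{theorem}

We deduce Theorem \ref{thm:IntroAiry} from a trace formula for the Fermi-Dirac operator $e^\mu\rho(1+e^\mu\rho)^{-1}$ (Theorem \ref{thm:Trace}). The idea that the quantum correction should be computed at the corners of the polygon $\mu P^\circ$ is due to \cite{MP12}, and coherent states were applied to mirror curves in \cite{LST16}. What has to be supplied is control of the error without a small parameter. We obtain it by passing from $L^2(\bR)$ to $L^2(\bR)^r$, with one summand for each monomial. There the Fermi-Dirac operator is described by projections $\Pi(W)$ indexed by linear subspaces $W\subseteq\bC^r$. We prove that the coherent state symbol of $\Pi(W)$ is H\"older continuous on the compact Grassmannian, using an analyticity argument of Combes-Thomas type \cite{CT73}. This reduces the problem to a model at each corner, which we solve exactly by a Dirichlet problem on a strip. The solution plays the role that the quantum dilogarithm plays in \cite{KM16}.

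\subsection{Correspondence of characteristic numbers}
Let $\Delta_0,\Delta_1\subset\bR^2$ be lattice polytopes whose sum $\Delta$ is 2-dimensional. Placing them in two adjacent layers gives the toric diagram of a Calabi-Yau 4-orbifold $X$. Let $Y$ be a smooth toric Calabi-Yau 3-fold with toric diagram $\Delta$. Then $\bC\times Y$ also has a two-layer diagram, with layers $\Delta$ and a point.

As in \cite[(1.3)]{HKP26}, we require the equivariant parameters on each layer to add up to $1$. Equivariant integrals over $X$ and over $\bC\times Y$ then become rational functions of a point $\zeta\in\bR^2$, and we match parameters by using the same $\zeta$ on both sides. The geometric Airy coefficients are
\begin{equation}\label{eqn:GeomCB}
    C_X:=\frac{1}{8\pi^2}\int_X1, \qquad B_X:=\frac1{24}\left(\chi(X)-2\int_Xc_3+\int_Xc_2\right),
\end{equation}
where $\chi$ is the orbifold Euler number. They are normalized so that $\bC^4/\bZ_k$ gives the coefficients of the ABJM theory.

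\begin{theorem}[See Theorem \ref{thm:Geom}]\label{thm:IntroGeom}
For all $\Delta_0,\Delta_1$ and all $\zeta$ in the interior of $\Delta$,
$$
    C_X=C_{\bC\times Y}, \qquad B_X-B_{\bC\times Y}=\frac18\left(|\Delta|-|\Delta_0|-|\Delta_1|\right).
$$
\end{theorem}

These are the relations conjectured in \cite[(1.4), (1.5)]{HKP26}. The proof compares the two localization formulas by means of the Cayley trick \cite{HRS00}. It treats the four numbers in \eqref{eqn:GeomCB} one at a time, so the validity of the conjecture does not depend on how they are normalized.

\subsection{Spectral and geometric coefficients}
Write $\zeta=\zeta_0+\zeta_1$ with $\zeta_i\in\Delta_i$, and take $O_i$ with exponents in $(\Delta_i\cap\bZ^2)-\zeta_i$ and with $P_i=\Delta_i-\zeta_i$. We call $O_i$ \emph{massless} if its coefficients along each edge are the binomial coefficients. The interior coefficients are unconstrained.

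\begin{theorem}[See Theorem \ref{thm:Match}]\label{thm:IntroMatch}
If $O_0,O_1$ are massless and $\hbar=2\pi$, then
$$
    Z(N)=e^{A}\,C_X^{-1/3}\,\Ai\left(C_X^{-1/3}(N-B_X)\right)\left(1+O(e^{-\delta\sqrt N})\right).
$$
\end{theorem}

The theorem applies both to $(O_0,O_1)$ and to $(O_0O_1,1)$, as shown in Figure \ref{fig:Web}. In spectral terms, the passage from $X$ to $\bC\times Y$ therefore amounts to multiplying the two curves before quantizing them.

\begin{figure}[h]
$$
    \xymatrix@C=6pc@R=3pc{
        \hO_0\,\hO_1 \ar@{<->}[r]^{\text{Thm \ref{thm:IntroMatch}}} \ar@{<->}[d]_{\text{Thm \ref{thm:IntroAiry}}} & X \ar@{<->}[d]^{\text{Thm \ref{thm:IntroGeom}}}\\
        \widehat{O_0O_1} \ar@{<->}[r]^{\text{Thm \ref{thm:IntroMatch}}} & \bC\times Y
    }
$$
\caption{All four entries have the same $C$. The value of $B$ in the top row exceeds that in the bottom row by $\sM/8$.}
\label{fig:Web}
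\end{figure}

We take the Fermi gas as the definition of $Z(N)$, and refer to \cite{MP12,HKP26} for its derivation from gauge theory. We prove that the constant $A$ exists but do not compute it. Squashed spheres, products of three or more curves, and the form of the exponentially small corrections are not treated here.

\subsection{Organization of the paper}
Section \ref{sect:Toric} constructs $X$ and $Y$ and proves Theorem \ref{thm:IntroGeom}. Section \ref{sect:Quantum} introduces the projections $\Pi(W)$ and establishes their continuity. The trace formula is proved in Section \ref{sect:Trace}, and Theorems \ref{thm:IntroAiry} and \ref{thm:IntroMatch} are derived from it in Section \ref{sect:Generating}. Two elementary analytic lemmas are placed in Appendix \ref{sect:Appendix}.

\section{Toric geometry and characteristic numbers}\label{sect:Toric}
In this section, we construct the two geometries and compute their characteristic numbers by localization.

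\subsection{The toric Calabi-Yau 4-orbifold \texorpdfstring{$X$}{X}}
Let $\Delta_0,\Delta_1$ and $\Delta=\Delta_0+\Delta_1$ be as in the introduction, and put $\sM=|\Delta|-|\Delta_0|-|\Delta_1|$. The \emph{two-layer diagram} is the 3-dimensional polytope
$$
    \mathrm{conv}\big(\Delta_0\times\{(1,0)\}\ \cup\ \Delta_1\times\{(0,1)\}\big)\subset\bR^4.
$$
All its lattice points lie in the two layers. Choose a triangulation whose vertex set is the set of all these points. Let $X$ be the toric Calabi-Yau orbifold given by the cones over the simplices and the lattice $\bZ^4$. For the pair $(\Delta,\{0\})$, this construction gives $\bC\times Y$, where $Y$ is defined by a unimodular triangulation of $\Delta$.

A maximal cone $\sigma$, with primitive generators $v_1,\dots,v_4$, corresponds to a fixed point whose stabilizer $G_\sigma$ has order $|\det(v_1,\dots,v_4)|$. We use the equivariant parameter
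$$
    \epsilon=(\zeta,1,1),\qquad\zeta\in\bR^2.
$$
This is the general linear combination of the lattice points of the diagram in which the coefficients on each layer add up to $1$. The tangent weights $\mathbf{w}_\sigma=(w_1,\dots,w_4)$ at the fixed point are defined by $\epsilon=\sum_jw_jv_j$. With $\mathsf{s}_j$ the $j$-th elementary symmetric polynomial and $c_0=1$, we set
\begin{equation}\label{eqn:Localization}
    \int_Xc_j:=\sum_\sigma\frac{\mathsf{s}_j(\mathbf{w}_\sigma)}{|G_\sigma|\,\mathsf{s}_4(\mathbf{w}_\sigma)}, \qquad \chi(X):=\sum_\sigma|G_\sigma|.
\end{equation}
The integrals are rational functions of $\zeta$.

\subsection{Localization computations}
For $\zeta$ in the interior of $\Delta$, let $P=\Delta-\zeta$, and let
$$
    h(z):=\max_{m\in P}\inner{m,z}, \qquad P^\circ:=\{z\in\bR^2: h(z)\le1\}.
$$
For an edge $e$ of $\Delta$, let $\ell_e$ be its lattice length. Let $w_e$ be the lattice distance from $e$, that is, the primitive integral affine function that vanishes on $e$ and is non-negative on $\Delta$. Put
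$$
    S:=\sum_e\frac{\ell_e}{w_e(\zeta)}.
$$

\begin{proposition}\label{prop:Chern}
For $\zeta$ in the interior of $\Delta$,
\begin{align*}
    \int_X1&=2|P^\circ|, & \int_Xc_2&=S+2|P^\circ|,\\
    \int_Xc_3&=S+2|\Delta_0|+2|\Delta_1|, & \chi(X)&=\sM+2|\Delta_0|+2|\Delta_1|.
\end{align*}
\end{proposition}

\begin{proof}
For $j=0$, the term of $\sigma$ in \eqref{eqn:Localization} is the rational function defined by $\int_{\sigma^\vee}e^{-\inner{y,\epsilon}}dy$. This function is additive under triangulations of a pointed cone \cite{Barvinok08}; see also \cite{MSY08}. Thus $\int_X1$ is the same integral for the cone over the whole diagram. The dual of that cone consists of the points $(-z,s_0,s_1)$ with $s_i\ge\max_{m\in\Delta_i}\inner{m,z}$. Integrating over $s_0$ and $s_1$ first gives
$$
    \int_X1=\int_{\bR^2}e^{-h(z)}dz=2|P^\circ|.
$$

Each tetrahedron of the triangulation is spanned by simplices $Q_0\subseteq\Delta_0$ and $Q_1\subseteq\Delta_1$ that contain no lattice points besides their vertices. By slicing halfway between the layers, we see that the cells $Q=Q_0+Q_1$ form a face-to-face subdivision of $\Delta$. Every side of a cell is a primitive lattice segment. For a side $f$ of $Q$, let $w_{Q,f}$ be the lattice distance from $f$, taken non-negative on $Q$. For generic $\zeta$, put
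$$
    S_Q:=\sum_f\frac1{w_{Q,f}(\zeta)},
$$
and let $\omega_Q$ be the contribution of the corresponding fixed point to $\int_X1$. There are two kinds of cells.
\begin{itemize}
    \item (Triangles) One of $Q_0,Q_1$ is a unimodular triangle and the other is a point. The stabilizer is trivial. The weights are $(w_1,w_2,w_3,1)$, where $w_1,w_2,w_3$ are the numbers $w_{Q,f}(\zeta)$ and $w_1+w_2+w_3=1$. The contributions to $\int_Xc_2$ and $\int_Xc_3$ are $S_Q+\omega_Q$ and $S_Q+1$.

    \item (Parallelograms) Both $Q_0$ and $Q_1$ are segments. The stabilizer has order $k=|Q|$. The weights are $(u,1-u,v,1-v)$, and the numbers $w_{Q,f}(\zeta)$ are $k$ times these. With $U=u(1-u)$ and $V=v(1-v)$, we have
    $$
        \mathsf{s}_2=U+V+1,\qquad \mathsf{s}_3=U+V,\qquad \mathsf{s}_4=UV,\qquad S_Q=\frac{U+V}{kUV}.
    $$
    The contributions to $\int_Xc_2$ and $\int_Xc_3$ are $S_Q+\omega_Q$ and $S_Q$.
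\end{itemize}
An interior side belongs to two cells, and its two lattice distance functions are opposite. Hence $\sum_QS_Q=S$. Each triangle in one of the layers lies in exactly one tetrahedron, so there are $2|\Delta_0|+2|\Delta_1|$ triangular cells. It follows that the parallelograms have total area $\sM$. Adding the contributions gives the other three formulas.
\end{proof}

\begin{theorem}\label{thm:Geom}
The orbifolds $X$ and $\bC\times Y$ have the same $\int1$ and the same $\int c_2$, and
$$
    \int_Xc_3-\int_{\bC\times Y}c_3=-2\sM, \qquad \chi(X)-\chi(\bC\times Y)=-\sM.
$$
Moreover,
\begin{equation}\label{eqn:GeomResult}
    C_X=\frac{|P^\circ|}{4\pi^2}, \qquad B_X=\frac1{24}\left(2|P^\circ|-S+\sM-2|\Delta_0|-2|\Delta_1|\right).
\end{equation}
In particular, $C_X=C_{\bC\times Y}$ and $B_X-B_{\bC\times Y}=\sM/8$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:Chern} to $(\Delta_0,\Delta_1)$ and to $(\Delta,\{0\})$. The two pairs have the same $P^\circ$ and $S$, and the second has mixed area zero.
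\end{proof}

\subsection{Examples}
If $\Delta_0,\Delta_1$ are primitive segments spanning a parallelogram of area $k$, then $X=[\bC^4/\bZ_k]$. At the center of the parallelogram, \eqref{eqn:GeomResult} gives $C_X=\frac2{\pi^2k}$ and $B_X=\frac k{24}+\frac1{3k}$, the ABJM values of \cite{FHM11,MP12}.

If $\Delta_0$ is the standard triangle and $\Delta_1=-\Delta_0$, then $X$ resolves the cone over $Q^{1,1,1}$, and $\Delta$ is the hexagon of the del Pezzo surface of degree $6$. Here $\sM=2$. At $\zeta=0$ we get $C_X=\frac3{4\pi^2}$, $B_X=0$, and $B_{\bC\times Y}=-\frac14$.

\section{Quantum curves and quantized subspaces}\label{sect:Quantum}
In this section, we define the operators and write the symbol of the Fermi-Dirac operator as a H\"older continuous function on a compact space.

\begin{convention}
The letters $\delta$ and $R$ denote a small and a large positive constant, which may change from line to line. These, and the constants implicit in $\lesssim$ and $O(\cdot)$, depend only on $\hbar$ and on the exponents and coefficients under consideration. We write $\doteq$ for equality up to a constant of modulus $1$, and $\be_j$ for standard basis vectors.
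\end{convention}

\subsection{Preliminaries on the Schr\"odinger representation}\label{sect:Prelim}
A general reference for this subsection is \cite{Folland89}. Let $\cH=L^2(\bR)$. Let $\cD\subset\cH$ be the space of entire functions that decay faster than every exponential, uniformly on each horizontal strip. It is preserved by the Fourier transform, by dilations, and by multiplication by $e^{\ii cx^2}$ for real $c$, hence by the metaplectic group.

If $g>0$ is continuous and grows at most exponentially, then $g\cD$ is dense in $\cH$. Indeed, if $\phi$ is orthogonal to $g\cD$, then $\phi ge^{-x^2}$ has zero Fourier transform.

For $m\in\bR^2$, let $E_m:=e^{(m'\hx+m''\hp)/2}$, a positive self-adjoint operator. It maps $\cD$ bijectively to itself, and on $\cD$ we have
$$
    E_m\psi(x)\doteq e^{m'x/2}\psi(x-\ii\hbar m''/2), \qquad E_mE_n\doteq E_{m+n}.
$$
The space $\cD$ is a core for $E_m$: a rotation reduces this to the case $m''=0$, which follows from the density statement above.

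For $z=(z',z'')\in\bR^2$, let $U_z:=e^{\ii(z''\hx-z'\hp)/\hbar}$. This unitary operator preserves $\cD$ and satisfies
\begin{equation}\label{eqn:Translate}
    U_z^*E_mU_z=e^{\inner{m,z}/2}E_m.
\end{equation}
Let $\Omega(x):=(\pi\hbar)^{-1/4}e^{-x^2/2\hbar}$ and $\Omega_z:=U_z\Omega$. For a bounded operator $K\ge0$ on $\cH^r$,
\begin{equation}\label{eqn:Coherent}
    \Tr\,K=\frac1{2\pi\hbar}\int_{\bR^2}\sum_j\inner{\Omega_z\be_j,K\Omega_z\be_j}\,dz\in[0,\infty].
\end{equation}
The distribution of $m'\hx+m''\hp$ in the state $\Omega$ equals that of $\inner{m,w}$ under the Gaussian density $\gamma(w):=(\pi\hbar)^{-1}e^{-|w|^2/\hbar}$. Rotations of the plane are implemented by unitary operators that preserve $\cD$ and $\bC\Omega$. We may therefore rotate all exponents simultaneously in any computation with coherent states.

We will use the following cut-off operators, which are constructed in Section \ref{sect:Cutoff}.

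\begin{lemma}\label{lem:Cutoff}
There are bounded operators $S_L$, $L\ge0$, such that $S_L$ and $S_L^*$ preserve $\cD$ and the following hold for $m,n$ in any fixed finite subset of $\bR^2$.
\begin{enumerate}
    \item The operator $E_mS_LE_n^{-1}$ on $\cD$ extends to a bounded operator $S_L^{m,n}$, with $\|S_L^{m,n}\|\lesssim e^{RL}$.
    \item As $L\to\infty$, $S_L^{m,m}\to1$ strongly. For $0<\delta\le1$,
    $$
        \|(S_L^{m,m}-1)y\|\lesssim e^{-\delta L}\left(\|e^{\delta|\hx|}y\|+\|e^{\delta|\hp|}y\|\right).
    $$
\end{enumerate}
\end{lemma}

\subsection{Quantum curves}
Let $O_i(z)=\sum_{m\in I_i}t_me^{\inner{m,z}}$, $i=0,1$, with $t_m>0$. We treat $I_0$ and $I_1$ as disjoint index sets, and define $P_i$, $P$, $h$, $P^\circ$ and $\sM$ as before.

\begin{assumption}\label{assump:Polygons}
The origin lies in $P_0\cap P_1$ and in the interior of $P$.
\end{assumption}

The first condition is a normalization. Given the second, choose $u\in P_0\cap(-P_1)$ and pass to $P_0-u$ and $P_1+u$. On $\cD$, this replaces $\hO_0\hO_1$ by the conjugate operator $E_u^{-1}\hO_0\hO_1E_u$.

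By H\"older's inequality, $\log\|E_m\psi\|$ is a convex function of $m$. Since $0\in P_i$, it follows that $\|\psi\|^2\lesssim\sum_{m\in I_i}t_m\|E_m\psi\|^2$. We define $\hO_i$ to be the Friedrichs extension of $\sum_{m\in I_i}t_mE_m^2$ from $\cD$. It has a bounded inverse, so $\rho=\hO_0^{-1/2}\hO_1^{-1}\hO_0^{-1/2}$ is a bounded positive operator.

\subsection{Quantized subspaces}
Fix a list $m_1,\dots,m_r\in\bR^2$.

\begin{definition}
For a linear subspace $W\subseteq\bC^r$, let $\cQ(W)\subseteq\cH^r$ be the closure of
$$
    \{(E_{m_1}u_1,\dots,E_{m_r}u_r): u\in W\otimes\cD\}.
$$
Let $\Pi(W)$ be the orthogonal projection onto $\cQ(W)$, and $\pi_W$ the orthogonal projection onto $W$.
\end{definition}

Let $D_z$ be the diagonal matrix with entries $e^{\inner{m_j,z}/2}$. By \eqref{eqn:Translate},
\begin{equation}\label{eqn:Covariance}
    U_z^*\cQ(W)=D_z\cQ(W)=\cQ(D_zW).
\end{equation}
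Thus translations of phase space act through the diagonal torus on the Grassmannian. All of our estimates on operators rest on the next result.

\begin{proposition}\label{prop:Holder}
For all subspaces $W,W'\subseteq\bC^r$ and all $j$,
$$
    \left|\inner{\Omega\be_j,(\Pi(W)-\Pi(W'))\Omega\be_j}\right|\lesssim\|\pi_W-\pi_{W'}\|^\delta.
$$
\end{proposition}

\begin{proof}
Write $\Pi=\Pi(W)$, $\Pi'=\Pi(W')$, $\xi=\Omega\be_j$ and $y=\Pi\xi$. We first show that
\begin{equation}\label{eqn:Decay}
    \|e^{\delta|\hx|}y\|+\|e^{\delta|\hp|}y\|\lesssim1
\end{equation}
uniformly in $W$. By \eqref{eqn:Covariance}, $U_z^*\Pi U_z$ is the orthogonal projection onto $D_z\cQ(W)$. Hence for real $z$,
$$
    U_z^*y=D_z\Pi\left(1+\Pi(D_z^2-1)\Pi\right)^{-1}\Pi D_z\,U_z^*\xi.
$$
The vector $U_z^*\xi$ is an entire function of $z$. So the right side is holomorphic and bounded, uniformly in $W$, on a ball about $0$ in $\bC^2$ on which $\|D_z^2-1\|\le\frac12$. Cauchy's estimates give $\|\hx^ky\|+\|\hp^ky\|\lesssim k!\,R^k$ for all $k$, and \eqref{eqn:Decay} follows.

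Let $\eta=\|\pi_W-\pi_{W'}\|$; we may assume $0<\eta\le1$. The matrix $g=1+\pi_{W'}-\pi_W$ maps $W$ into $W'$, and $\|g-1\|=\eta$. Let $G$ be the bounded operator on $\cH^r$ with entries $g_{kl}S_L^{m_k,m_l}$. For $u\in W\otimes\cD$, it sends $(E_{m_k}u_k)_k$ to $(E_{m_k}u'_k)_k$, where $u'=gS_Lu\in W'\otimes\cD$. Therefore $G\cQ(W)\subseteq\cQ(W')$. By Lemma \ref{lem:Cutoff} and \eqref{eqn:Decay},
$$
    \|(1-\Pi')\Pi\xi\|\le\|y-Gy\|\lesssim e^{-\delta L}+\eta e^{RL}.
$$
For $L=\frac1{2R}\log\frac1\eta$, the right side is bounded by a constant times a positive power of $\eta$. The same bound holds for $\|(1-\Pi)\Pi'\xi\|$ by symmetry. The proposition now follows from the identity
$$
    \inner{\xi,(\Pi-\Pi')\xi}=\inner{\xi,(1-\Pi')\Pi\xi}-\inner{(1-\Pi)\Pi'\xi,\xi}.
$$
\end{proof}

\subsection{The symbol of the Fermi-Dirac operator}
From now on, we take $\bC^r=\bC^{I_0}\oplus\bC^{I_1}$, with exponent $-m$ at an index $m\in I_0$ and exponent $m$ at an index $m\in I_1$.

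Let $\cM$ be the compact space of triples $(\alpha,\beta,\vartheta)$, where $\alpha\in\bR_{\ge0}^{I_0}$ and $\beta\in\bR_{\ge0}^{I_1}$ are unit vectors and $\vartheta\in[0,\frac\pi2]$. To such a triple we attach the subspaces
$$
    W_0:=\alpha^\perp\oplus0, \qquad W_1:=W_0+\bC\,(\alpha\cos\vartheta,\ \beta\sin\vartheta).
$$
Let $K(\alpha,\beta,\vartheta)$ be the compression of the projection $\Pi(W_1)-\Pi(W_0)$ to $\cH^{I_0}$.

For nonzero vectors $a\in\bR_{\ge0}^{I_0}$ and $b\in\bR_{\ge0}^{I_1}$, we write
$$
    [a,b]:=\left(\frac a{|a|},\ \frac b{|b|},\ \arctan(|a||b|)\right)\in\cM.
$$
At this point $W_1$ is the graph of the rank one matrix $ba^{\mathsf T}$. For $\psi\in\cD$, put
$$
    T_a\psi:=(a_mE_m\psi)_{m\in I_0}, \qquad T_b\psi:=(b_mE_m\psi)_{m\in I_1},
$$
and let $\cV_a$ and $\cV_b$ be the closures of $T_a\cD$ and $T_b\cD$.

\begin{lemma}\label{lem:DescribeK}
\begin{enumerate}
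    \item The operator $K(\alpha,\beta,0)$ is the projection onto $\cV_\alpha$, and $K(\alpha,\beta,\frac\pi2)=0$.
    \item For each $\psi\in\cD$, there is a unique $T_a^\vee\psi\in\cV_a$ with $\inner{T_a^\vee\psi,T_a\phi}=\inner{\psi,\phi}$ for all $\phi\in\cD$. The operator $K[a,b]$ is the compression to $\cH^{I_0}$ of the projection onto
    $$
        \Gamma:=\overline{\{(T_a^\vee\psi,\ T_b\psi):\psi\in\cD\}}.
    $$
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\cQ(a^\perp\oplus0)=\cN\oplus0$, where $\cN$ is the closure of
$$
    \Big\{v\in\cD^{I_0}:\sum_ma_mE_mv_m=0\Big\}.
$$
We claim that $\cN^\perp=\cV_a$. The inclusion $\cV_a\subseteq\cN^\perp$ is clear. Conversely, let $y\in\cN^\perp$, and fix $n$ with $a_n\ne0$. For $m\in I_0$ and $\phi\in\cD$, the vector
$$
    a_n(E_m^{-1}S_L^*E_m\phi)\,\be_m-a_m(E_n^{-1}S_L^*E_m\phi)\,\be_n
$$
lies in $\cN$. Pairing it with $y$ shows that $a_nS_L^{m,m}y_m=a_mS_L^{m,n}y_n$. The bounded map $\xi\mapsto(a_mS_L^{m,n}\xi)_m$ sends $\cD$ into $T_a\cD$, and so it sends $\cH$ into $\cV_a$. Thus $(S_L^{m,m}y_m)_m\in\cV_a$. Letting $L\to\infty$ gives $y\in\cV_a$, which proves the claim.

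At $\vartheta=0$ we have $\cQ(W_1)=\cH^{I_0}\oplus0$, and at $\vartheta=\frac\pi2$ we have $\cQ(W_1)=\cN\oplus\cV_\beta$. This gives (1).

At $[a,b]$, the space $\cQ(W_1)$ is the closure of the set of pairs $(v,T_b\psi)$ with $v\in\cD^{I_0}$ and $\psi=\sum_ma_mE_mv_m$. Every $\psi\in\cD$ arises from some $v$. The projection of $v$ to $\cV_a$ has the property that defines $T_a^\vee\psi$. Hence the orthogonal complement of $\cQ(W_0)$ in $\cQ(W_1)$ is $\Gamma$, and (2) follows.
\end{proof}

For $z\in\bR^2$, let $a(z)$ be the vector with entries $a_me^{\inner{m,z}/2}$, and define $b(z)$ in the same way. We introduce two functions on $\cM$:
\begin{align*}
    \Phi(\alpha,\beta,\vartheta)&:=\sum_{m\in I_0}\inner{\Omega\be_m,K(\alpha,\beta,\vartheta)\Omega\be_m},\\
    \Phi^{\cl}(\alpha,\beta,\vartheta)&:=\int_{\bR^2}\frac{\cos^2\vartheta}{\cos^2\vartheta+|\alpha(w)|^2|\beta(w)|^2\sin^2\vartheta}\,\gamma(w)\,dw.
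\end{align*}
The first is H\"older continuous by Proposition \ref{prop:Holder}. The second is Lipschitz, because the derivatives of the fraction with respect to $(\alpha,\beta,\vartheta)$ are $O(e^{R|w|})$. Therefore
$$
    \Theta:=\Phi-\Phi^{\cl}
$$
is H\"older continuous on $\cM$. By \eqref{eqn:Covariance} and the definitions,
\begin{equation}\label{eqn:Symbols}
\begin{aligned}
    \Phi[a(z),b(z)]&=\sum_{m\in I_0}\inner{\Omega_z\be_m,K[a,b]\Omega_z\be_m},\\
    \Phi^{\cl}[a(z),b(z)]&=\int_{\bR^2}\frac{\gamma(w)\,dw}{1+|a(z+w)|^2|b(z+w)|^2}.
\end{aligned}
\end{equation}

For the rest of the paper, we fix $a=(\sqrt{t_m})_{m\in I_0}$ and $b=(\sqrt{t_m})_{m\in I_1}$. Then $|a(z)|^2=O_0(z)$ and $|b(z)|^2=O_1(z)$. For $\mu\in\bR$, define
$$
    \Theta_\mu(z):=\Theta[a(z),e^{-\mu/2}b(z)], \qquad I(\mu):=\int_{\bR^2}\frac{dz}{1+e^{-\mu}O_0(z)O_1(z)}.
$$
The integral converges by Assumption \ref{assump:Polygons}.

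\begin{proposition}\label{prop:TraceSymbol}
If $\Theta_\mu$ is integrable, then
$$
    2\pi\hbar\,\Tr\frac{e^\mu\rho}{1+e^\mu\rho}=I(\mu)+\int_{\bR^2}\Theta_\mu(z)\,dz.
$$
\end{proposition}

\begin{proof}
By the definition of the Friedrichs extension, there are unitary operators $V_0:\cH\to\cV_a$ and $V_1:\cH\to\cV_b$ such that $T_a=V_0\hO_0^{1/2}$ and $T_b=V_1\hO_1^{1/2}$ on $\cD$. Then $T_a^\vee=V_0\hO_0^{-1/2}$. Under $V_0\oplus V_1$, the space $\Gamma$ of the point $[a,e^{-\mu/2}b]$ corresponds to $\{(Gy,y):y\in\cH\}$, where $G=e^{\mu/2}\hO_0^{-1/2}\hO_1^{-1/2}$. The projection onto this graph has upper left block $GG^*(1+GG^*)^{-1}$, and $GG^*=e^\mu\rho$. Thus
$$
    K[a,e^{-\mu/2}b]=V_0\,\frac{e^\mu\rho}{1+e^\mu\rho}\,V_0^*.
$$
Now apply \eqref{eqn:Coherent} and \eqref{eqn:Symbols}, noting that convolution with $\gamma$ preserves integrals.
\end{proof}

\section{The trace formula}\label{sect:Trace}
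In this section, we show that the trace of the Fermi-Dirac operator differs from its classical counterpart by an explicit constant and an exponentially small error.

\subsection{The statement}

\begin{theorem}\label{thm:Trace}
Under Assumption \ref{assump:Polygons}, the operator $\rho$ is of trace class, and as $\mu\to+\infty$,
$$
    \Tr\frac{e^\mu\rho}{1+e^\mu\rho}=\frac{I(\mu)}{2\pi\hbar}+\frac{\hbar}{48\pi}\left(\sM-2|P_0|-2|P_1|\right)+O(e^{-\delta\mu}).
$$
\end{theorem}

The proof has three steps. We first show that $\Theta_\mu$ concentrates at the origin and at the vertices of $\mu P^\circ$. We then compute the contribution of each vertex exactly. Lastly, we find the contribution of the origin by exchanging the two factors.

We need some notation. An edge $e$ of $P$ is dual to a vertex $\nu_e$ of $P^\circ$, so that $\inner{m,\nu_e}=1$ for $m\in e$. We have $e=e_0+e_1$, where $e_i$ is the face of $P_i$ on which $\inner{\cdot,\nu_e}$ is maximal. Let $\lambda_{e,i}\ge0$ be the Euclidean length of $e_i$, and let $d_e>0$ be the Euclidean distance from the origin to the line through $e$. Let $a_e$ and $b_e$ be obtained from $a$ and $b$ by setting to zero the entries outside $e_0$ and $e_1$. The local models for $\Theta_\mu$ are
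$$
    \Theta^e(w):=\Theta[a_e(w),b_e(w)], \qquad \Theta^o(w):=\Theta\left(\frac{a(w)}{|a(w)|},\frac{b(w)}{|b(w)|},0\right).
$$
If $\Pi_a$ denotes the projection onto $\cV_a$, then Lemma \ref{lem:DescribeK} and \eqref{eqn:Translate} give
\begin{equation}\label{eqn:Origin}
    \Theta^o(w)=\sum_{m\in I_0}\inner{\Omega_w\be_m,\Pi_a\Omega_w\be_m}-1.
\end{equation}

\subsection{Vanishing and concentration}

\begin{lemma}\label{lem:Vanish}
The function $\Theta$ vanishes at $(\alpha,\beta,\vartheta)$ in each of the following cases:
\begin{enumerate}
    \item $\alpha$ and $\beta$ are standard basis vectors;
    \item $\vartheta=\frac\pi2$;
    \item $\vartheta=0$, and the support of $\alpha$ lies on a line in $\bR^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (2), both $\Phi$ and $\Phi^{\cl}$ are zero.

In case (1), let $\alpha=\be_m$, $\beta=\be_n$ and $s=\tan\vartheta$. By continuity, we may assume $0<s<\infty$. Then $\Gamma$ is the closure of the set of pairs $(E_m^{-1}\psi\,\be_m,\ sE_n\psi\,\be_n)$. Up to a phase, this is the graph of $sE_{m+n}$. So $K$ acts on the $m$-th summand as $(1+s^2E_{m+n}^2)^{-1}$, and is zero on the others. Its expectation in $\Omega$ is $\int(1+s^2e^{\inner{m+n,w}})^{-1}\gamma(w)dw$, which is $\Phi^{\cl}$.

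In case (3), rotate so that the support lies on a line $m''=d_0$. Put $g(x)=\sum_m\alpha_m^2e^{m'x}$ and $r_m(x)=\alpha_me^{m'x/2}g(x)^{-1/2}$. Then $\sum_mr_m^2=1$, and
\begin{equation}\label{eqn:Collinear}
    T_\alpha\psi=\iota\left(g^{1/2}e^{d_0\hp/2}\psi\right),
\end{equation}
where $\iota:\cH\to\cH^{I_0}$ is an isometry with $(\iota\phi)_m\doteq r_m\phi$. Since $g^{1/2}\cD$ is dense in $\cH$, we have $\cV_\alpha=\iota\cH$. Hence $\Phi=\sum_m\|r_m\Omega\|^2=1=\Phi^{\cl}$.
\end{proof}

\begin{lemma}\label{lem:Concentrate}
The functions $\Theta_\mu$ for $\mu\ge0$, $\Theta^o$, and $\Theta^e$ are integrable, and
$$
    \int_{\bR^2}\Theta_\mu=\int_{\bR^2}\Theta^o+\sum_e\int_{\bR^2}\Theta^e+O(e^{-\delta\mu}).
$$
\end{lemma}

\begin{proof}
Let $\Sigma$ be the union of the rays $\bR_{\ge0}\nu_e$. Write $[a(z),e^{-\mu/2}b(z)]=(\alpha,\beta,\vartheta)$. The ratio of $\tan^2\vartheta$ to $e^{h(z)-\mu}$ is bounded above and below. We combine the H\"older continuity of $\Theta$ with each case of Lemma \ref{lem:Vanish}.
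\begin{itemize}
    \item On a component of $\bR^2\setminus\Sigma$, the function $\inner{\cdot,z}$ is maximized on $P_i$ at a fixed vertex $v_i$. For every other $m\in I_i$, we have $\inner{v_i-m,z}\ge|v_i-m|\,\dist(z,\Sigma)$. So $\alpha$ and $\beta$ are exponentially close to standard basis vectors, and
    $$
        |\Theta_\mu(z)|\lesssim e^{-\delta\,\dist(z,\Sigma)}.
    $$

    \item If $h(z)\ge\mu$, then $\frac\pi2-\vartheta\lesssim e^{-(h(z)-\mu)/2}$, and so
    $$
        |\Theta_\mu(z)|\lesssim e^{-\delta(h(z)-\mu)}.
    $$

    \item For small $\delta$, the values of $\inner{\cdot,z}$ at three non-collinear points of $I_0$ cannot lie in an interval of length $\delta|z|$ when $z\neq0$. So the points of $I_0$ whose value is within $\delta|z|$ of the maximum are collinear, and $\alpha$ is exponentially close to a unit vector supported on them. If $h(z)\le\mu$, then also $\vartheta\lesssim e^{-(\mu-h(z))/2}$, and
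    $$
        |\Theta_\mu(z)|\lesssim e^{-\delta|z|}+e^{-\delta(\mu-h(z))}.
    $$
\end{itemize}
Let $\Lambda_\mu$ be the set consisting of $0$ and the points $\mu\nu_e$. By comparing $z$ with a nearest point of $\Sigma$, we find
$$
    \dist(z,\Lambda_\mu)\lesssim\dist(z,\Sigma)+\min\left(|z|,|h(z)-\mu|\right).
$$
The three estimates therefore give, uniformly in $\mu\ge0$,
\begin{equation}\label{eqn:Tail}
    |\Theta_\mu(z)|\lesssim e^{-\delta\,\dist(z,\Lambda_\mu)}.
\end{equation}

Next, let $h_i=\max_{m\in P_i}\inner{m,\nu_e}$, so that $h_0+h_1=1$. We have
$$
    e^{-\mu h_0/2}a(\mu\nu_e+w)=a_e(w)+O(e^{-\delta\mu+R|w|}), \qquad |a_e(w)|\gtrsim e^{-R|w|},
$$
and likewise for $b$ and $h_1$. At $z=w$, we have $\vartheta\lesssim e^{-\mu/2+R|w|}$. Fix a sufficiently small $\eta>0$. By H\"older continuity, for $|w|\le\eta\mu$,
\begin{equation}\label{eqn:Local}
    |\Theta_\mu(\mu\nu_e+w)-\Theta^e(w)|\lesssim e^{-\delta\mu}, \qquad |\Theta_\mu(w)-\Theta^o(w)|\lesssim e^{-\delta\mu}.
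\end{equation}
Letting $\mu\to\infty$ in \eqref{eqn:Tail} and \eqref{eqn:Local} shows that $\Theta^e(w)$ and $\Theta^o(w)$ are $O(e^{-\delta|w|})$. For small $\eta$, the disks of radius $\eta\mu$ about the points of $\Lambda_\mu$ are disjoint. We conclude by using \eqref{eqn:Local} inside these disks and \eqref{eqn:Tail} outside.
\end{proof}

\subsection{Contributions of the corners}

\begin{lemma}\label{lem:Corner}
For each edge $e$ of $P$,
$$
    \int_{\bR^2}\Theta^e=\frac{\hbar^2}{24}\,d_e\,(2\lambda_{e,0}-\lambda_{e,1}).
$$
\end{lemma}

\begin{proof}
Rotate so that $e_i$ lies on a line $m''=d_i$, where $d:=d_0+d_1=d_e$. Put
$$
    g_i(x):=\sum_{m\in I_i\cap e_i}t_me^{m'x}, \qquad \tau:=\frac{\hbar d}2.
$$
The function $(\log g_i)''$ is a Schwartz function with integral $\lambda_{e,i}$.

We first diagonalize $K[a_e,b_e]$. As in \eqref{eqn:Collinear}, there are isometries $\iota_0,\iota_1$ such that
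$$
    T_{a_e}\psi=\iota_0\big(g_0^{1/2}e^{d_0\hp/2}\psi\big),\quad
    T_{a_e}^\vee\psi=\iota_0\big(g_0^{-1/2}e^{-d_0\hp/2}\psi\big),\quad
    T_{b_e}\psi=\iota_1\big(g_1^{1/2}e^{d_1\hp/2}\psi\big).
$$
Here $(\iota_0\phi)_m\doteq r_m\phi$, where the $r_m$ are smooth real functions with bounded derivatives and $\sum_mr_m^2=1$. Setting $\varphi=e^{-d_0\hp/2}\psi$, we see that $\Gamma$ is the image under $\iota_0\oplus\iota_1$ of the closure of
\begin{equation}\label{eqn:StripPairs}
    \left\{\left(g_0^{-1/2}\varphi,\ g_1^{1/2}\varphi(\cdot-\ii\tau)\right):\varphi\in\cD\right\}.
\end{equation}
Lemma \ref{lem:Strip} provides a holomorphic function $F$ on the strip $-\tau<\mathrm{Im}\,x<0$ with boundary values
$$
    F(x)=g_0(x)^{-1/2}e^{\ii\theta_0(x)}, \qquad F(x-\ii\tau)=g_1(x)^{1/2}e^{\ii\theta_1(x)},
$$
where $\theta_0,\theta_1$ are real. Multiplication by $(e^{\ii\theta_0},e^{\ii\theta_1})$ turns the pair in \eqref{eqn:StripPairs} into the pair of boundary values of $F\varphi$. By the same lemma, these pairs are dense in the graph of $e^{d\hp/2}$. Therefore
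$$
    K[a_e,b_e]=\iota_0\,e^{-\ii\theta_0}\,\mathsf{n}(\hp)\,e^{\ii\theta_0}\,\iota_0^*, \qquad \mathsf{n}(p):=\frac1{1+e^{dp}}.
$$

We now integrate the symbols. Fix $x_0\in\bR$. Let $\mathsf{Y}$ be a random variable with the distribution of $\hp$ in the unit vector $(e^{\ii\theta_0}r_m\Omega(\cdot-x_0))_m\in\cH^{I_0}$. Since $\theta_0'$ grows at most linearly, this vector lies in the domain of $\hp$. Let $\mathsf{Y}^{\cl}=w''+d^{-1}\log(g_0g_1)(x_0+w')$, where $w=(w',w'')$ has density $\gamma$. By \eqref{eqn:Symbols},
$$
    \Theta^e(x_0,p_0)=\bE\,\mathsf{n}(p_0+\mathsf{Y})-\bE\,\mathsf{n}(p_0+\mathsf{Y}^{\cl}).
$$
Because $r_m$ and $\Omega$ are real,
$$
    \bE\,\mathsf{Y}=\int_\bR\hbar\theta_0'(x)\,\Omega(x-x_0)^2dx, \qquad
    \bE\,\mathsf{Y}^{\cl}=\int_\bR\frac{\log(g_0g_1)(x)}d\,\Omega(x-x_0)^2dx.
$$
For real $y_1,y_2$, the function $\mathsf{n}(\cdot+y_1)-\mathsf{n}(\cdot+y_2)$ has constant sign and integral $y_2-y_1$. Hence $\int\Theta^e(x_0,p_0)\,dp_0=\bE\,\mathsf{Y}^{\cl}-\bE\,\mathsf{Y}$. We integrate over $x_0$, and use $1/d=\hbar/2\tau$ and Lemma \ref{lem:Strip}(1), to get
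$$
    \int_{\bR^2}\Theta^e=\hbar\int_\bR\left(\frac{\log(g_0g_1)}{2\tau}-\theta_0'\right)dx=\frac{\hbar\tau}{12}(2\lambda_{e,0}-\lambda_{e,1}).
$$
Substituting $\tau=\hbar d_e/2$ gives the lemma.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:Trace}]
By Proposition \ref{prop:TraceSymbol} and Lemma \ref{lem:Concentrate}, the operator $\rho(1+\rho)^{-1}$ has finite trace. Since $\rho$ is bounded, it is of trace class.

The formula for mixed area in terms of the support function gives $\sum_ed_e\lambda_{e,i}=2|P_i|+\sM$. Put $\kappa(O_0):=\int\Theta^o$, which depends only on $O_0$ and $\hbar$ by \eqref{eqn:Origin}. Lemmas \ref{lem:Concentrate} and \ref{lem:Corner} give
\begin{equation}\label{eqn:Almost}
    2\pi\hbar\,\Tr\frac{e^\mu\rho}{1+e^\mu\rho}-I(\mu)=\kappa(O_0)+\frac{\hbar^2}{24}\left(\sM+4|P_0|-2|P_1|\right)+O(e^{-\delta\mu}).
\end{equation}
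It remains to show that $\kappa(O_0)=-\frac{\hbar^2}4|P_0|$.

If $P_0$ is a point or a segment, both sides vanish by Lemma \ref{lem:Vanish}(3). Suppose that $P_0$ is 2-dimensional. Since $E_{m+u}\doteq E_mE_u$ and $E_u\cD=\cD$, translating all exponents of $O_0$ by $u$ changes $\cV_a$ by a constant diagonal unitary matrix. This does not affect \eqref{eqn:Origin}, so we may assume that $0$ is interior to $P_0$. Then both $(O_0,1)$ and $(1,O_0)$ satisfy Assumption \ref{assump:Polygons}. They have the same density operator $\hO_0^{-1}$ and the same $I(\mu)$. Comparing \eqref{eqn:Almost} for these two pairs yields
$$
    \kappa(O_0)+\frac{\hbar^2}6|P_0|=-\frac{\hbar^2}{12}|P_0|,
$$
which is the required value.
\end{proof}

\section{Generating functions and Airy asymptotics}\label{sect:Generating}
In this section, we evaluate $I(\mu)$, pass from the trace formula to the Fredholm determinant and its coefficients, and compare the outcome with Section \ref{sect:Toric}.

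\subsection{The classical integral}
For a vertex $v$ of $P$, let $t_v$ be the coefficient of $e^{\inner{v,z}}$ in $O_0O_1$, and put
$$
    \tilde h(z):=\max_v\left(\inner{v,z}+\log t_v\right).
$$
For large $s$, the polygon $\{\tilde h\le s\}$ has one side for each $v$, and its vertices are affine functions of $s$. Its area is then a quadratic polynomial in $s$, which we write as
\begin{equation}\label{eqn:Area}
    |P^\circ|(s-\mu_0)^2+q_0.
\end{equation}
If all $t_v$ equal $1$, then $\mu_0=q_0=0$.

For an edge $e$, use the rotated coordinates of Lemma \ref{lem:Corner}. Let $g_e=g_0g_1$, and let $\tilde g_e(x)$ be the larger of the two terms of $g_e(x)$ that correspond to the endpoints of $e$. We define
\begin{equation}\label{eqn:b0}
    b_0:=q_0+\frac{\pi^2}3|P^\circ|-\sum_e\frac1{d_e}\int_\bR\log\frac{g_e(x)}{\tilde g_e(x)}\,dx.
\end{equation}

\begin{lemma}\label{lem:Classical}
As $\mu\to+\infty$, we have $I(\mu)=|P^\circ|(\mu-\mu_0)^2+b_0+O(e^{-\delta\mu})$.
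\end{lemma}

\begin{proof}
Let $\tilde I(\mu)=\int(1+e^{\tilde h(z)-\mu})^{-1}dz$. This is the average of the area of $\{\tilde h\le s\}$ over the logistic distribution in $s$ with mean $\mu$ and variance $\pi^2/3$. By \eqref{eqn:Area},
$$
    \tilde I(\mu)=|P^\circ|(\mu-\mu_0)^2+q_0+\frac{\pi^2}3|P^\circ|+O(e^{-\delta\mu}).
$$

The function $\tilde h-h$ is bounded, and $|\log(O_0O_1)(z)-\tilde h(z)|\lesssim e^{-\delta\,\dist(z,\Sigma)}$. So the integrands of $I(\mu)$ and $\tilde I(\mu)$ differ by $O(e^{-\delta\,\dist(z,\Sigma)-|h(z)-\mu|})$. This bound decays exponentially with the distance from $z$ to the points $\mu\nu_e$. For small $\eta$ and $z=\mu\nu_e+(x,p)$ with $|(x,p)|\le\eta\mu$, the difference equals
$$
    \frac1{1+g_e(x)e^{d_ep}}-\frac1{1+\tilde g_e(x)e^{d_ep}}
$$
up to $O(e^{-\delta\mu})$. The integral of this expression over $p$ is $-d_e^{-1}\log(g_e/\tilde g_e)$. Splitting the plane as in Lemma \ref{lem:Concentrate} gives the result.
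\end{proof}

\subsection{The Airy formula}
Let $\Xi(\lambda):=\det(1+\lambda\rho)=\sum_NZ(N)\lambda^N$. This is an entire function whose zeros are negative. The \emph{grand potential} $J(\mu):=\log\Xi(e^\mu)$ is therefore holomorphic for $|\mathrm{Im}\,\mu|<\pi$. We set
\begin{equation}\label{eqn:SpectralCB}
    C:=\frac{|P^\circ|}{2\pi\hbar}, \qquad B:=\frac{b_0}{2\pi\hbar}+\frac{\hbar}{48\pi}\left(\sM-2|P_0|-2|P_1|\right).
\end{equation}

\begin{theorem}\label{thm:Airy}
Under Assumption \ref{assump:Polygons}, there is a constant $A\in\bR$ such that
\begin{equation}\label{eqn:Grand}
    J(\mu_0+\mu)=\frac C3\mu^3+B\mu+A+O(e^{-\delta\,\mathrm{Re}\,\mu})
\end{equation}
as $\mathrm{Re}\,\mu\to+\infty$ with $|\mathrm{Im}\,\mu|\le1$. As $N\to\infty$,
$$
    Z(N)=e^{A-\mu_0N}\,C^{-1/3}\,\Ai\left(C^{-1/3}(N-B)\right)\left(1+O(e^{-\delta\sqrt N})\right).
$$
\end{theorem}

\begin{proof}
We have $J'(\mu)=\Tr\,e^\mu\rho(1+e^\mu\rho)^{-1}$. By Theorem \ref{thm:Trace} and Lemma \ref{lem:Classical}, the function
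$$
    \mathcal{E}(\mu):=J'(\mu_0+\mu)-C\mu^2-B
$$
is $O(e^{-\delta\mu})$ for real $\mu\to+\infty$. If $\mathrm{Re}\,u\ge0$, then $|1+u|\ge(1+|u|)/\sqrt2$. Applying this to each eigenvalue gives $|J'(\mu)|\le\sqrt2\,J'(\mathrm{Re}\,\mu)$ for $|\mathrm{Im}\,\mu|\le\frac\pi2$. Hence, for large $s$, the function $\mathcal{E}$ is $O(s^2)$ on the rectangle
$$
    |\mathrm{Re}\,\mu-s|\le1,\qquad 0\le\mathrm{Im}\,\mu\le\tfrac\pi2,
$$
and is $O(e^{-\delta s})$ on its bottom side. Seen from $s+\ii\theta$ with $0<\theta\le1$, the bottom side has harmonic measure bounded below. Since $\log|\mathcal{E}|$ is subharmonic, we get $\mathcal{E}(s+\ii\theta)=O(e^{-\delta s})$ with a smaller $\delta$. The same holds for $-1\le\theta<0$ by conjugation. Integrating in $\mu$ proves \eqref{eqn:Grand}.

For the second statement, let $q(\mu)=\frac C3\mu^3+(B-N)\mu+A$, and let $s=\sqrt{(N-B)/C}$ be its positive critical point. Then
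$$
    q(s+\ii\theta)=q(s)-Cs\theta^2-\frac{\ii C}3\theta^3.
$$
By Cauchy's formula,
$$
    e^{\mu_0N}Z(N)=\frac1{2\pi}\int_{-\pi}^\pi\Xi(e^{\mu_0+s+\ii\theta})\,e^{-N(s+\ii\theta)}\,d\theta.
$$
For $|\theta|\le1$, the integrand is $e^{q(s+\ii\theta)}(1+O(e^{-\delta s}))$ by \eqref{eqn:Grand}. Since the eigenvalues of $\rho$ are positive, the modulus of the integrand decreases with $|\theta|$ on $[0,\pi]$. It is thus $O(e^{q(s)-Cs})$ for $1\le|\theta|\le\pi$. Consequently,
$$
    e^{\mu_0N}Z(N)=\frac1{2\pi}\int_{\bR}e^{q(s+\ii\theta)}d\theta+O(e^{q(s)-\delta s}).
$$
The first term on the right is the standard contour integral for $e^AC^{-1/3}\Ai(C^{-1/3}(N-B))$, and it is asymptotic to $(4\pi Cs)^{-1/2}e^{q(s)}$. The relative error is therefore exponentially small in $s$, and $s$ is asymptotic to $\sqrt{N/C}$.
\end{proof}

\begin{remark}
The pairs $(O_0,O_1)$ and $(O_0O_1,1)$ have the same $P^\circ$, $\mu_0$ and $b_0$. By \eqref{eqn:Grand}, their Fredholm determinants satisfy
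$$
    \frac{\Xi_{(O_0,O_1)}(\lambda)}{\Xi_{(O_0O_1,1)}(\lambda)}=c\,\lambda^{\hbar\sM/16\pi}\left(1+O(\lambda^{-\delta})\right), \qquad\lambda\to+\infty,
$$
for some $c>0$. This is a spectral form of the CY4/CY3 correspondence, valid for all $\hbar$ and all positive coefficients.
\end{remark}

\subsection{Comparison with the characteristic numbers}
Let $\Delta_0,\Delta_1$ and $X$ be as in Section \ref{sect:Toric}. Choose $\zeta_i\in\Delta_i$ such that $\zeta=\zeta_0+\zeta_1$ is interior to $\Delta$.

\begin{definition}
An exponential sum
$$
    O_i(z)=\sum_{m\in\Delta_i\cap\bZ^2}t_me^{\inner{m-\zeta_i,z}}, \qquad t_m\ge0,
$$
is \emph{massless} if $t_m=1$ at every vertex, and the coefficients along every edge of lattice length $\ell$ are $\binom\ell0,\binom\ell1,\dots,\binom\ell\ell$. A segment counts as its own edge.
\end{definition}

Massless sums exist for every $\Delta_i$. After the zero terms are discarded, a pair of them satisfies Assumption \ref{assump:Polygons} with $P_i=\Delta_i-\zeta_i$.

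\begin{theorem}\label{thm:Match}
If $O_0$ and $O_1$ are massless, then $\mu_0=0$ and $b_0=\frac{\pi^2}6(2|P^\circ|-S)$. If in addition $\hbar=2\pi$, then Theorem \ref{thm:Airy} holds with $C=C_X$ and $B=B_X$.
\end{theorem}

\begin{proof}
All vertex coefficients of $O_0O_1$ equal $1$, so $\mu_0=q_0=0$. Let $e$ be an edge, and let $l$ be the Euclidean length of a primitive lattice vector along it. Then $w_e(\zeta)=l\,d_e$. The lattice lengths of $e_0$ and $e_1$ add up to $\ell_e$, so that $g_e(x)/\tilde g_e(x)=(1+e^{-l|x|})^{\ell_e}$. Since $\int_0^\infty\log(1+e^{-x})dx=\pi^2/12$, we obtain
$$
    \frac1{d_e}\int_\bR\log\frac{g_e}{\tilde g_e}\,dx=\frac{\pi^2}6\cdot\frac{\ell_e}{w_e(\zeta)}.
$$
Substituting in \eqref{eqn:b0} gives the value of $b_0$. At $\hbar=2\pi$, the formulas \eqref{eqn:SpectralCB} become \eqref{eqn:GeomResult}.
\end{proof}

\subsection{Examples}
Let $O_0=(2\cosh\frac x2)^n$ for an integer $n\ge1$, and let $O_1=2\cosh\frac p2$. The operator $\hO_1^{-1}$ has kernel $(2\hbar\cosh\frac{\pi(x-y)}\hbar)^{-1}$. By Cauchy's determinant formula,
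$$
    Z(N)=\frac1{N!}\int_{\bR^N}\prod_{j<k}\tanh^2\frac{\pi(x_j-x_k)}\hbar\ \prod_{j=1}^N\frac{dx_j}{2\hbar\,(2\cosh\frac{x_j}2)^n}.
$$
Theorem \ref{thm:Airy} gives the Airy formula for this integral, with $\mu_0=0$ and
$$
    C=\frac4{\pi\hbar n}, \qquad B=\frac\pi\hbar\left(\frac1n-\frac n3\right)+\frac{\hbar n}{48\pi}.
$$
The case $n=1$, $\hbar=2\pi k$ is the ABJM matrix model at level $k$, and the result is the formula of \cite{FHM11,MP12}. For $\hbar=2\pi$ we get $B=\frac1{2n}-\frac n8$, as predicted in \cite{MezeiPufu14}.

For the mirror curve of local $\bP^2$, take $O_0=e^x+e^p+e^{-x-p}$ and $O_1=1$. Then $C=\frac9{4\pi\hbar}$ and $B=\frac\pi{2\hbar}-\frac\hbar{16\pi}$, as predicted in \cite{GHM16}.

\appendix

\section{Details of the analytic constructions}\label{sect:Appendix}
Here we construct the cut-off operators of Section \ref{sect:Prelim} and the function $F$ used in Lemma \ref{lem:Corner}.

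\subsection{Cut-off operators}\label{sect:Cutoff}

\begin{proof}[Proof of Lemma \ref{lem:Cutoff}]
Consider the entire function
$$
    \chi_L(x):=\frac1{\sqrt\pi}\int_{-L}^Le^{-(x-s)^2}ds.
$$
For real $x$ and bounded real $y$, writing $s_+=\max(s,0)$, we have
\begin{equation}\label{eqn:Chi}
    |\chi_L(x+\ii y)|\lesssim e^{-(|x|-L)_+^2}, \qquad |1-\chi_L(x+\ii y)|\lesssim e^{-(L-|x|)_+^2}.
\end{equation}
Put $S_L:=\chi_L(\hx)\chi_L(\hp)$. Both factors are self-adjoint and preserve $\cD$. On $\cD$, the commutation relations give
$$
    E_mS_LE_n^{-1}\doteq e^{(m'-n')\hx/2}\chi_L\left(\hx-\tfrac{\ii\hbar m''}2\right)\cdot e^{(m''-n'')\hp/2}\chi_L\left(\hp+\tfrac{\ii\hbar n'}2\right),
$$
with exact equality when $m=n$. The right side is a function of $\hx$ times a function of $\hp$. By the first bound in \eqref{eqn:Chi}, each has supremum $O(e^{RL})$. This proves (1).

For $m=n$, the two functions are bounded uniformly in $L$ and tend to $1$ pointwise, which gives strong convergence. The estimate in (2) follows from the second bound in \eqref{eqn:Chi}, since $e^{-(L-|x|)_+^2}\lesssim e^{\delta(|x|-L)}$.
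\end{proof}

\subsection{A Dirichlet problem on a strip}

\begin{lemma}\label{lem:Strip}
Let $\tau>0$. Let $g_0,g_1$ be smooth positive functions on $\bR$ such that $(\log g_i)''$ is a Schwartz function with integral $\lambda_i$. There is a function $F$, holomorphic on the strip $-\tau<\mathrm{Im}\,x<0$ and continuous on its closure, with
$$
    F(x)=g_0(x)^{-1/2}e^{\ii\theta_0(x)}, \qquad F(x-\ii\tau)=g_1(x)^{1/2}e^{\ii\theta_1(x)} \qquad (x\in\bR)
$$
for smooth real functions $\theta_0,\theta_1$, such that:
\begin{enumerate}
    \item $\frac1{2\tau}\log(g_0g_1)-\theta_0'$ is a Schwartz function with integral $\frac\tau{12}(2\lambda_0-\lambda_1)$;
    \item the pairs $\big(F\varphi,\ (F\varphi)(\cdot-\ii\tau)\big)$, $\varphi\in\cD$, form a dense subspace of the graph of $e^{\tau\hp/\hbar}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L_i=\log g_i$. For $0\le s\le\tau$, let $M_s$ be the Fourier multiplier that acts on $e^{\ii kx}$ by
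$$
    M_s(k)=\frac1{k^2}\left(\frac s\tau-\frac{\sinh ks}{\sinh k\tau}\right).
$$
This function is smooth in $(s,k)$, all of its derivatives grow at most polynomially in $k$, and
\begin{equation}\label{eqn:MZero}
    M_s(0)=\frac{s(\tau^2-s^2)}{6\tau}.
\end{equation}
Set $\cP_sL_i:=\frac s\tau L_i+M_sL_i''$. The second derivatives of $\cP_sL_i$ in $x$ and in $s$ are obtained from $L_i''$ by the multipliers $\frac{\sinh ks}{\sinh k\tau}$ and $-\frac{\sinh ks}{\sinh k\tau}$. So $\cP_sL_i$ is harmonic in $(x,s)$. It equals $0$ at $s=0$ and $L_i$ at $s=\tau$.

Let $f$ be a holomorphic function on the strip with
$$
    \mathrm{Re}\,f(x+\ii y)=\tfrac12\left(\cP_{-y}L_1-\cP_{y+\tau}L_0\right)(x),
$$
and let $F=e^f$. Then $f$ is smooth up to the boundary, and $F$ has boundary values of the required form. Both $F$ and $1/F$ grow at most exponentially. By the Cauchy-Riemann equations,
$$
    \theta_0'=-\partial_y\mathrm{Re}\,f\big|_{y=0}=\frac{L_0+L_1}{2\tau}+\frac12\left(\partial_sM_s\big|_{s=\tau}L_0''+\partial_sM_s\big|_{s=0}L_1''\right).
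$$
The last term is a Schwartz function. By \eqref{eqn:MZero}, its integral is $\frac12(-\frac\tau3\lambda_0+\frac\tau6\lambda_1)$. This proves (1).

For $\varphi\in\cD$, the function $F\varphi$ decays faster than every exponential on the closed strip. Shifting the contour in its Fourier transform shows that its pair of boundary values lies in the graph of $e^{\tau\hp/\hbar}$. Since $\cD$ is a core for this operator, it suffices to approximate the pair of boundary values of a given $\psi\in\cD$.

The function $\varphi_0=\psi/F$ is holomorphic in the strip, continuous on its closure, and decays there faster than every exponential. Let $\varphi_\eta$ be the convolution of $\varphi_0|_\bR$ with the centered Gaussian density of variance $\eta$. Then $\varphi_\eta\in\cD$. By another contour shift, $\varphi_\eta(\cdot-\ii\tau)$ is the convolution of $\varphi_0(\cdot-\ii\tau)$ with the same density. As $\eta\to0$, we therefore have $\varphi_\eta\to\varphi_0$ on both boundary lines in $L^2(e^{R|x|}dx)$, for every $R$. Hence $F\varphi_\eta\to\psi$ in $L^2$ on both lines, which proves (2).
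\end{proof}

\end{document}
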